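# Exact Capacity of Ising Quantum Reservoirs from Krylov Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** This study determines the exact relation between operator Krylov spaces and the total information processing capacity (IPC) of the transverse-field Ising reservoir, for every number $N\ge4$ of qubits. For almost all couplings and clock cycles, the noise-free IPC equals the dimension of the sampled Krylov space, once the directions that the encoding cannot write are projected out. For one $Z$ observable measured $V$ times, this gives $\mathrm{IPC}=\min\{V,\tfrac38 4^N-3\}$, whereas the Krylov grade is $\tfrac12 4^N-2^N+1$. An input-dependent phase and a tilted measurement axis raise the saturation value to $4^N-2^N+1$, the maximum for one observable under any Hamiltonian. With readout noise, the same values are approached as $V$ grows. For singly exponential measurement resources, however, saturation requires clock cycles exponentially longer than the Heisenberg time.

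## I. Introduction

Quantum reservoir computing (QRC) feeds a time series into a fixed quantum system and trains only a linear readout [1]. Its appeal is that $N$ qubits carry $4^N-1$ expectation values. The total information processing capacity (IPC) counts how many independent functions of the input a reservoir actually provides [2]. In simulations of spin reservoirs, the IPC rises with time multiplexing and then saturates [3].

Čindrak, Jaurigue and Lüdge [4,5] proposed reading this behavior off the Krylov space of the measured operators. Their Krylov observability $\mathcal O_K$ follows the IPC for Ising reservoirs of four to six qubits, with reported Pearson coefficients from 0.91 to 0.97, and it is much cheaper to compute. This link is empirical. It leaves open where the IPC saturates and whether the agreement survives in larger systems.

In this work we replace the correlation by an identity, for the same reservoir and all $N\ge4$, and we evaluate the identity in closed form. The standard reservoir turns out to use asymptotically three quarters of its Krylov space. Two single-qubit modifications increase its capacity by a factor approaching $8/3$. We also bound the noisy IPC in terms of the clock cycle, and show that $\mathcal O_K$ is neither an upper nor a lower bound for the IPC.

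The closest analytical results are the following. The total IPC is the rank of the feature covariance [2], and Ref. [6] gives the corresponding trace formula with noise. The authors of Ref. [7] obtain this covariance from Lyapunov equations, which yields the capacities of any given reservoir without trajectories, and they show that symmetries restrict them. Reference [8] separates the operator directions generated by the input from those visible to the measurement. Reference [9] makes a similar separation for memoryless models and connects it to Krylov spaces. These frameworks reduce the capacity to a rank or spectrum that must be computed for each reservoir. Our contribution is to determine that rank for an interacting model of arbitrary size. To our knowledge, this has not been done before.

Several tools come from earlier work. Generic spectral non-degeneracy has been established through polynomial non-vanishing for other spin ensembles [10,11]. The uniform field and the parity symmetry of the present model need a separate argument. We also use the controllability criterion based on distinct gaps [12], the Perron–Frobenius theory of channels [13], and the link between unital dynamics and input-independent reservoirs [14]. Our noise bound is a time–bandwidth estimate in the spirit of Ref. [15]. Reference [16] gives a different noise limit.

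Section II introduces the reservoir and the IPC. Section III determines the Krylov spaces, Sec. IV presents the capacity results, and Sec. V discusses them. The proofs are in the appendices.

## II. Quantum Reservoir Computing

We use the scheme of Refs. [1,4]. The inputs $u_n$ are independent and uniform on $[-1,1]$.

1. **Encoding.** The first qubit is overwritten with $\sqrt{(1-u_n)/2}\,|0\rangle+e^{i\varphi(u_n)}\sqrt{(1+u_n)/2}\,|1\rangle$. Its density matrix is
$$\omega(u)=\tfrac12\big[I+\sqrt{1-u^2}\,(X\cos\varphi(u)+Y\sin\varphi(u))-uZ\big].$$
The encoded state is $\rho_n=\omega(u_n)\otimes\sigma_n$, where $\sigma_n$ is the state of the other qubits. The standard choice $\varphi=0$ is called *amplitude encoding*. We call $\varphi(u)=\pi u$ *phase encoding*.

2. **Evolution.** With clock cycle $T$ and $U=e^{-iHT}$, the memory is updated by $\sigma_{n+1}=\mathrm{Tr}_1(U\rho_nU^\dagger)$.

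3. **Measurement.** Each of $K$ traceless observables is sampled $V$ times. With $O(t)=e^{iHt}Oe^{-iHt}$, the features are
$$x_{kj}=\mathrm{Tr}[O_k(jT/V)\rho_n],\qquad k=1,\dots,K,\quad j=1,\dots,V.$$

4. **Output.** Independent Gaussian noise of variance $\eta^2$ is added to each feature, and a linear readout with bias is trained.

**Transverse field Ising Hamiltonian.** Throughout, $N\ge4$, $h\neq0$, and
$$H=\sum_{i<j}J_{ij}X_iX_j+h\sum_iZ_i=I\otimes H'+X\otimes B+hZ\otimes I. \tag{1}$$
Here $H'$ is the Ising Hamiltonian of qubits $2,\dots,N$, and $B=\sum_{j>1}J_{1j}X_j$. The parity $P=Z_1\cdots Z_N$ commutes with $H$. An operator is *even* if it commutes with $P$ and *odd* if it anticommutes with $P$.

**Information processing capacity.** We consider the stationary, infinite-data IPC, summed over all orders and delays. Let $G$ be the covariance matrix of $x$. A normalized, centered target $y$ has capacity $c^{\mathsf T}(G+\eta^2)^+c$, where $c=\mathrm{Cov}(x,y)$ and $+$ denotes the pseudoinverse.

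Products of Legendre polynomials of the inputs form a complete orthogonal system. If $x$ is a function of the input history, Parseval's identity therefore gives [2,6]
$$\mathrm{IPC}_\eta=\mathrm{Tr}\,[G(G+\eta^2)^+],\qquad \mathrm{IPC}_0=\operatorname{rank}G. \tag{2}$$
In any other stationary regime, Bessel's inequality gives Eq. (2) with "$\le$".

## III. Krylov Spaces in Quantum Mechanics

### A. Krylov Spaces for Operator Evolution

The Krylov space and its sampled part are the real spans
$$\mathcal L=\mathrm{Span}\{O_k(t):k\le K,\ t\in\mathbb R\},\qquad \mathcal F_V=\mathrm{Span}\{O_k(jT/V):k\le K,\ j\le V\}.$$
For one observable, $M=\dim\mathcal L$ is the Krylov grade [17]. Let $H|a\rangle=E_a|a\rangle$. By Theorem 2 of Ref. [4], the complexification of $\mathcal L$ is spanned by the frequency components
$$\sum_{E_a-E_b=\nu}\langle a|O|b\rangle\,|a\rangle\langle b|, \tag{3}$$
and $M$ is the number of nonzero components.

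The encoding defines a second space. The **writable space** $\mathcal R$ consists of the traceless Hermitian operators in the span of all products $\omega(u)\otimes\sigma$, with $\sigma$ arbitrary.

- For amplitude encoding, $\mathcal R$ is spanned by the non-identity Pauli strings whose first letter is not $Y$.
- For phase encoding, $\mathcal R$ contains all traceless Hermitian operators.

We write $\Pi$ for the Hilbert–Schmidt projector onto $\mathcal R$. A combination of features is constant whenever $\Pi$ annihilates the corresponding operator. Hence, for every Hamiltonian,
$$\mathrm{IPC}_\eta\le\dim\Pi\mathcal F_V\le\dim\Pi\mathcal L. \tag{4}$$

### B. Dimension of Krylov Spaces

A Hamiltonian has *non-degenerate gaps* if $E_a-E_b=E_c-E_d$ with $a\ne b$ implies $(a,b)=(c,d)$. In particular, its spectrum is then simple.

**Theorem 1.** *For all couplings $J$ outside the zero set of a nonzero polynomial, the following hold.*

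*(a) $H$ and $H'$ have non-degenerate gaps.*

*(b) For every $k$, $\langle a|Z_k|b\rangle\neq0$ for distinct eigenstates of $H$ with equal parity, and $\langle a|X_k|b\rangle\ne0$ for eigenstates with opposite parity. Likewise, $\langle a|B|b\rangle\neq0$ for eigenstates of $H'$ with opposite parity.*

*(c) The operators that commute with $H$ and contain no Pauli string with first letter $Y$ form the space $\mathrm{Span}\{I,H,H^2,P\}$.*

*Proof.* See Appendix A. ∎

We call such couplings *generic*. Couplings drawn from a distribution with a density, as in Refs. [4,5], are generic with probability one.

By (a) and (b), each symmetry-allowed off-diagonal matrix unit is a separate component in Eq. (3). The diagonal part of $Z_k$ is nonzero because $\mathrm{Tr}(HZ_k)=2^Nh$. Therefore
$$M(Z_k)=\tfrac124^N-2^N+1,\qquad M(X_k)=\tfrac124^N,\qquad M(X_k+Z_k)=4^N-2^N+1. \tag{5}$$
For $N=4$ this gives $M(Z_k)=113$, the value tabulated in Ref. [4] for the Hamiltonian $H_{I4}$.

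## IV. Results

### A. Capacity and the Sampled Krylov Space

Equation (4) would be strict if the driven memory stayed in a subspace hidden from some of the observables. The next theorem excludes this.

**Theorem 2.** *Let $J$ be generic. For all $T$ outside a discrete set, and for both encodings, the following hold.*

*(a) The reservoir forgets its initial state, exponentially fast in mean trace distance. Its stationary state is almost surely a function of the input history.*

*(b) The covariance of $\rho_n$ is positive definite on $\mathcal R$. Consequently, for all $V$ and all traceless observables,*
$$\mathrm{IPC}_0=\dim\Pi\mathcal F_V. \tag{6}$$

*Proof.* See Appendix B. ∎

The right-hand side of Eq. (6) involves neither input data nor the stationary state. For phase encoding it is exactly the dimension of the sampled Krylov space.

The proof requires only that finitely many analytic functions of $(H,T)$ do not vanish. Theorem 2 therefore also holds for almost every $(H,T)$ in any linear family of Hamiltonians that contains Eq. (1). Examples are all-to-all random-field Ising and XYZ models.

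### B. Hamiltonians with Random Couplings

**Theorem 3.** *Let $J$ be generic. For all but countably many $T$, the following hold for every $V$.*

*(a) For a single observable and an encoding listed in Table I,*
$$\mathrm{IPC}_0=\min\{V,C\}. \tag{7}$$

*(b) For amplitude encoding and any $K$ of the observables $Z_1,\dots,Z_N$,*
$$\min\{V,C\}\le\mathrm{IPC}_0\le\min\{KV,C\},\qquad C=C_Z:=\tfrac384^N-3. \tag{8}$$

*(c) In both cases, $\mathrm{IPC}_\eta\to C$ as $V\to\infty$, for every fixed $\eta>0$.*

*In the setting of (b), the bound $\mathrm{IPC}_\eta\le C_Z$ holds for all $J$, $T$, $V$ and $\eta$, without exception.*

*Proof.* See Appendix C. ∎

| Encoding | Observable | $C$ | $N=4$ | $N=5$ | $N=6$ |
|---|---|---|---|---|---|
| amplitude | $Z_k$ | $\frac384^N-3$ | 93 | 381 | 1533 |
| amplitude | $X_k$ | $\frac384^N$ | 96 | 384 | 1536 |
| amplitude | $X_k+Z_k$ | $\frac344^N-3$ | 189 | 765 | 3069 |
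| phase | $Z_k$ | $\frac124^N-2^N+1$ | 113 | 481 | 1985 |
| phase | $X_k$ | $\frac124^N$ | 128 | 512 | 2048 |
| phase | $X_k+Z_k$ | $4^N-2^N+1$ | 241 | 993 | 4033 |

*Table I. Saturation value $C$ of the total IPC. It does not depend on the measured site $k$.*

Each term of $C_Z$ has a physical origin. Parity hides one half of the operator space from the $Z_k$. The encoding cannot write one quarter of the remainder. Three further directions are lost to the normalization and to the conserved quantities $P$ and $H^2$, which no $Z_k(t)$ detects. Measuring additional sites does not raise the saturation value.

The last row of Table I is optimal. No operator on $N$ qubits has a Krylov grade above $4^N-2^N+1$ [18], so Eq. (4) rules out a larger capacity for one observable.

For the four-qubit reservoirs $H_{I3}$ and $H_{I4}$, Ref. [4] reports that the IPC, truncated at fourth order, saturates at 87 with 120 readout nodes. This is consistent with $C_Z=93$. The maximum of 105 quoted there for $H_{I3}$ exceeds our bound, so it cannot be an infinite-data IPC.

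### C. Clock Cycle and Noise

The noise-free law is independent of $T$, apart from exceptional values. At finite noise, the clock cycle limits how many directions can be resolved.

**Theorem 4.** *Let $H$ be any Hamiltonian, with spectral width $\Omega=E_{\max}-E_{\min}$. For any encoding, $K$ observables with $\|O_k\|\le1$, and $0<\eta\le\sqrt V$,*
$$\mathrm{IPC}_\eta\le K\Big[0.55\,\Omega T+\log_2\frac{\sqrt V}{\eta}+4\Big]. \tag{9}$$

*Proof.* See Appendix D. ∎

For $|J_{ij}|\le0.75$ and $h=0.5$, as in Ref. [4], we have $\Omega\le N^2$. Suppose $V/\eta^2$ is at most exponential in a polynomial of $N$. Reaching half of $C_Z$ then requires $T$ at least of order $4^N/N^3$, even when all sites are measured.

Reference [5] compares the saturation with the Heisenberg time $t_H=2\pi(2^N-1)/\Omega$. At $T=t_H$, Eq. (9) gives $\mathrm{IPC}_\eta=O(K2^N)$ for such resources. This is an exponentially small fraction of $C_Z$.

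### D. Comparison with Krylov Observability

Consider amplitude encoding, one observable $Z_k$, generic couplings, and $V\ge M$. The definition in Refs. [4,5] reduces to
$$\mathcal O_K=1+(M-1)\big(1-|c(T/M)|\big),\qquad c(t)=2^{-N}\mathrm{Tr}[Z_kZ_k(t)].$$

This measure can lie far below the IPC. Applying $\cos\theta\ge1-\theta^2/2$ to the spectral expansion of $c$ gives $c(t)\ge1-2t^2\sum_jJ_{kj}^2$. Hence
$$\mathcal O_K\le1+\frac{2T^2}{M}\sum_jJ_{kj}^2 .$$
For fixed $T$ and bounded couplings, this tends to 1 as $N$ grows. In contrast, $\mathrm{IPC}_0=C_Z$ for all but countably many $T$.

It can also lie above the IPC. At $h=0$ we have $c(t)=\prod_{j\ne k}\cos(2J_{kj}t)$, which changes sign whenever the largest $|J_{kj}|$ is unique. The sign change persists for small $h$, so $c$ has a zero $t_0>0$ on an open set of parameters. At $T=Mt_0$ we obtain $\mathcal O_K=M$, while $\mathrm{IPC}_\eta\le C_Z$ at every noise level. The ratio $M/C_Z$ exceeds one and tends to $4/3$.

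## V. Discussion and Conclusion

This work turns the proposed link between Krylov spaces and capacity into a theorem. The noise-free IPC of a generic Ising reservoir is the dimension of the writable part of its sampled Krylov space. For the standard protocol it saturates at $\frac384^N-3$, independently of the couplings and of the number of measured sites. An informationally complete encoding removes the gap to the Krylov grade, and a parity-breaking observable makes that grade maximal.

Some questions remain open. For several observables and $V<C$, Eq. (6) is exact, but we have only the bounds (8) in closed form. We also give no estimate for the smallest nonzero eigenvalue of $G$. The number of measurements needed in Theorem 3(c) is therefore not controlled, and we do not show that Eq. (9) is tight. Finally, the total IPC does not determine the error on a particular task, and we make no claim about such errors.

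## Appendix A: Proofs for the Ising Spectrum and Theorem 1

Let $H_m$ be the Ising Hamiltonian on $m\ge3$ spins, with parity $P$. We use $m=N$ and $m=N-1$.

Choose the basis $|s\rangle$, $s\in\{\pm1\}^m$, with $X_i|s\rangle=s_i|s\rangle$ and $Z_i|s\rangle=|s^i\rangle$, where $s^i$ is $s$ with spin $i$ flipped. We identify $s$ with $-s$ and call the pair a *class*. At $h=0$, the eigenstates of parity $p=\pm$ are
$$|s,p\rangle=\frac{|s\rangle+p|{-s}\rangle}{\sqrt2},\qquad\text{with energies}\quad e_s=\sum_{i<j}J_{ij}s_is_j .$$

For distinct classes $s,t$, let $A=\{i:s_i\neq t_i\}$. Then
$$e_s-e_t=2\sum_{i\in A,\,j\notin A}J_{ij}s_is_j. \tag{A1}$$
The support of this linear form is a complete bipartite graph, which determines $\{A,A^c\}$. Its signs determine $s$ up to a global sign. The form therefore determines the ordered pair of classes $(s,t)$. Since its coefficients are $0$ or $\pm2$, different unordered pairs give different hyperplanes $e_s=e_t$.

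Call $J$ *regular* if it lies on none of these hyperplanes. Near $(J,0)$ with $J$ regular, each parity block has analytic eigenvalues $E_{s,p}$ and eigenprojectors $\Gamma_{s,p}$ [19]. Their Taylor coefficients in $h$ are the Rayleigh–Schrödinger expressions. These are the same rational functions of $J$ at every regular point. A polynomial $f$ in these data thus vanishes near one such point exactly when it vanishes near all of them. We then write $f\equiv0$.

**Proof of Theorem 1.**

*Gaps.* Set $\delta_s=E_{s,+}-E_{s,-}$. Suppose a forbidden coincidence of two gaps holds identically. Evaluating it at $h=0$ and using Eq. (A1) leaves two cases:

- Both gaps connect the same ordered pair of distinct classes, with different parity labels.
- Each gap connects two levels within one class.

In either case, the coincidence implies $\delta_s\equiv\theta\delta_t$ for some $s\ne t$ and some $\theta\in\{0,\pm1\}$.

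By Lemma 1 below, $\delta_r\equiv\theta\delta_t$ for all $r\neq t$. Since $\sum_r\delta_r=\mathrm{Tr}(PH_m)=0$, we obtain
$$[1+\theta(2^{m-1}-1)]\,\delta_t\equiv0 .$$
The bracket is nonzero for $m\ge3$. Hence all $\delta_r$ vanish, the two parity blocks are isospectral, and $\mathrm{Tr}(PH_m^m)=0$.

However, a product of $m$ terms of $H_m$ is proportional to $P$ only if it contains each $Z_i$ exactly once. This gives $\mathrm{Tr}(PH_m^m)=m!\,(2h)^m\neq0$, a contradiction.

*Matrix elements.* Fix $t$ and consider $f(s)=\mathrm{Tr}(\Gamma_{s,p}Z_k\Gamma_{t,p}Z_k)$. For $s=t^k$ it equals 1 at $h=0$. By Lemma 1, $f(s)\not\equiv0$ for all $s\neq t$.

Next consider $g(s)=\mathrm{Tr}(\Gamma_{s,p}X_k\Gamma_{t,-p}X_k)$. For $s=t$ it equals 1 at $h=0$. For $s=t^k$ we use $[H_m,X_k]=2hZ_kX_k$, which gives
$$(E_a-E_b)\langle a|X_k|b\rangle=2h\langle a|Z_kX_k|b\rangle .$$
For $a=(t^k,p)$ and $b=(t,-p)$, the matrix element on the right has modulus 1 at $h=0$. Thus $g(t^k)\not\equiv0$, and Lemma 1 covers all other $s\ne t$.

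*Genericity.* Form the product of $E_a-E_b-E_c+E_d$ over all forbidden quadruples. Let $H_{m,p}$ denote the parity blocks. For $O=Z_k$ and $O=X_k$, also form the product of
$$\mathrm{Tr}[\operatorname{adj}(E_a-H_{m,p})\,O\,\operatorname{adj}(E_b-H_{m,q})\,O]$$
over the pairs listed in (b). For a simple eigenvalue, the adjugate is a nonzero multiple of the eigenprojector.

These products are symmetric in the eigenvalues of each block, so they are homogeneous polynomials in $(J,h)$. They are nonzero by the preceding steps. By homogeneity, they remain nonzero polynomials in $J$ for each fixed $h\neq0$. The analogous product for $H'$ and $O=B$ is nonzero at $B=X_2$. This proves (a) and (b).

*Conserved operators.* Write an operator without $Y_1$ strings as $F=I\otimes F_0+X\otimes F_x+2hZ\otimes D$. By Eq. (1), the coefficient of $XZ$ in $[H,F]$ vanishes exactly when $F_x=\{B,D\}$. Replace $B$ by $\epsilon B$ with $\epsilon\ne0$. The remaining conditions become
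$$[H',D]=0,\qquad [H',F_0]+\epsilon^2[B^2,D]=0,\qquad [H',\{B,D\}]+[B,F_0]=0. \tag{A2}$$

Choose $H'$ and $B$ satisfying (a) and (b), and consider the linear system (A2) at $\epsilon=0$. Then $D$ and $F_0$ are diagonal in the eigenbasis of $H'$, with entries $d_a$ and $f_a$. With $E_a$ now denoting the eigenvalues of $H'$, the last equation reads
$$f_a-f_b=(E_a-E_b)(d_a+d_b) \tag{A3}$$
for all $a$ of parity $+$ and $b$ of parity $-$. The alternating sum of Eq. (A3) over $a,a'$ and $b,b'$ gives
$$(E_a-E_{a'})(d_b-d_{b'})=(E_b-E_{b'})(d_a-d_{a'}).$$
Hence $d_a=\alpha E_a+\beta_+$ and $d_b=\alpha E_b+\beta_-$, with a common slope $\alpha$. Equation (A3) then fixes $F_0$ up to a constant. The solution space has dimension at most four.

This bound expresses the non-vanishing of a minor. It persists for small $\epsilon\neq0$, and therefore holds outside the zero set of a nonzero polynomial in $J$. Conversely, $I$, $H$, $P$ and
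$$H^2=I\otimes(H'^2+B^2+h^2)+X\otimes\{H',B\}+2hZ\otimes H' \tag{A4}$$
commute with $H$ and contain no $Y_1$ string. They are linearly independent, because only $H^2$ contains $Z_1Z_2$. This proves (c). ∎

The following lemma is a real-variable form of the familiar monodromy argument for avoided crossings.

**Lemma 1 (Exchange of levels).** *Fix a class $t$. Let $f(s)$ be a fixed polynomial in $E_{s,\pm}$, $E_{t,\pm}$ and the entries of $\Gamma_{s,\pm}$, $\Gamma_{t,\pm}$. If $f(s)\equiv0$ for one class $s\neq t$, then $f(s)\equiv0$ for all classes $s\ne t$.*

*Proof.* We first show that the classes other than $t$ are connected by single flips. Choose a site $k$ and a representative of $s$ with $s_k=-t_k$. Flip, one at a time, the spins on which $s$ differs from $t^k$. Spin $k$ is never flipped, so the path never visits $t$. The configuration $-t$ differs from $t^k$ on all other sites, so it could occur only at the start, where it is excluded.

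It therefore suffices to pass from $s$ to $s'=s^i$, where both differ from $t$. Choose $J^*$ on the hyperplane $e_s=e_{s'}$ and on no other. Near $(J^*,0)$, all other levels of each block stay simple and analytic.

By degenerate perturbation theory [19], the two remaining levels of each block are the eigenvalues of an analytic Hermitian $2\times2$ matrix. Its off-diagonal entry is
$$h\,\langle s',p|\sum_jZ_j|s,p\rangle+O(h^2)=\pm h+O(h^2),$$
uniformly for $J$ in a small ball $\mathcal B$ around $J^*$. Here $m\ge3$ ensures that only $Z_i$ contributes. The two levels are thus distinct on the connected set $\mathcal B\times(0,h_0)$ for small $h_0$. The upper level and its projector are analytic there.

Evaluate $f$ on the upper levels of both blocks. For small $h$, this analytic function equals $f(s)$ where $e_s>e_{s'}$, and $f(s')$ where $e_s<e_{s'}$. It vanishes on an open set and hence everywhere. Thus $f(s')\equiv0$. ∎

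## Appendix B: Proofs for the Driven Reservoir and Theorem 2

Let $d=2^{N-1}$, and let $\mathfrak{sl}_d$ be the space of traceless complex $d\times d$ matrices. For a $2\times2$ matrix $W$, define
$$\Lambda_W(\sigma)=\mathrm{Tr}_1[U(W\otimes\sigma)U^\dagger].$$
This map is linear in $W$ and preserves $\mathfrak{sl}_d$. The channel $\Lambda_{\omega(-1)}=\Lambda_{|0\rangle\langle0|}$ has the Kraus operators $A_0=\langle0|U|0\rangle$ and $A_1=\langle1|U|0\rangle$.

**Proof of Theorem 2.** Choose $T$ as in Lemma 2 below.

(a) By Lemmas 2(ii) and 3, some power $\Lambda_{\omega(-1)}^r$ contracts trace distances by a factor $1/4$. By continuity, any $r$ consecutive inputs close to $-1$ contract them by a factor $1/2$. Such a block of inputs occurs with some probability $q>0$, and no channel increases trace distances. After $n$ steps, the expected diameter of the set of possible states is therefore at most $2(1-q/2)^{\lfloor n/r\rfloor}$.

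The images of the state space under $\Lambda_{\omega(u_{-1})}\cdots\Lambda_{\omega(u_{-n})}$ are nested compact sets. Almost surely they shrink to one point, which is the stationary state $\sigma_0$.

(b) Let $\mathcal S$ be the support of the law of $\sigma_0$, and let $L$ be the span of the differences of its elements. The next input is independent of $\sigma_0$ and has full support. By stationarity and continuity, every $\Lambda_{\omega(u)}$ maps $\mathcal S$ into itself.

For both encodings, the span of the $\omega(u)$ contains $I$, $X$ and $Z$. Hence $L$ is invariant under $\Lambda_{I/2}$ and $\Lambda_{X/2}$. By Lemma 2(i), $L$ is either zero or the space of all traceless Hermitian matrices.

Suppose $L=0$. Then $\mathcal S=\{\sigma_*\}$, and linearity gives $\Lambda_{I/2}(\sigma_*)=\sigma_*$ and $\Lambda_Z(\sigma_*)=0$. The channel $\Lambda_{I/2}$ is unital, and its Kraus operators include $A_0/\sqrt2$ and $A_1/\sqrt2$. Lemma 3 forces $\sigma_*=I/d$. Then $\Lambda_Z(I)=0$, which contradicts Lemma 2(iii).

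Thus $\mathcal S$ spans all Hermitian matrices. Since $u_0$ and $\sigma_0$ are independent, the differences of points in the support of $\rho_0=\omega(u_0)\otimes\sigma_0$ span $\mathcal R$. It follows that $\mathrm{Tr}(O\rho_0)$ has zero variance exactly when $\Pi O=0$. This gives $\operatorname{rank}G=\dim\Pi\mathcal F_V$, and Eq. (2) completes the proof. ∎

**Lemma 2 (Irreducibility).** *For generic $J$ and all $T$ outside a discrete set:*

*(i) $\Lambda_{I/2}$ and $\Lambda_{X/2}$ have no common nontrivial invariant subspace in $\mathfrak{sl}_d$.*

*(ii) $A_0$ and $A_1$ have no common nontrivial invariant subspace in $\mathbb C^d$, and $\mathrm{Tr}A_0\ne0$.*

*(iii) $\Lambda_Z(I)\neq0$.*

*Proof.* The complex Lie algebra generated by $H'$ and $B$ contains $\mathrm{ad}_{H'}^{\,r}(B)$ for all $r$. By Theorem 1(a,b) and Vandermonde inversion, it contains $|a\rangle\langle b|$ for all eigenstates of $H'$ with opposite parity. Commutators of these matrix units give all of $\mathfrak{sl}_d$.

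Consequently, $H'$ and $B$ act irreducibly on $\mathbb C^d$. Since $\mathfrak{sl}_d$ is simple, $\mathrm{ad}_{H'}$ and $\mathrm{ad}_B$ act irreducibly on $\mathfrak{sl}_d$. By Burnside's theorem, words in each pair span the full matrix algebra on the respective space.

The following four functions are entire in $T$. Equation (1) gives their limits as $T\to0$:
$$\frac{\Lambda_{I/2}-\mathrm{id}}T\to-i\,\mathrm{ad}_{H'},\qquad \frac{\Lambda_{X/2}}T\to-i\,\mathrm{ad}_B,\qquad \frac{A_0-I}T\to-i(H'+h),\qquad \frac{A_1}T\to-iB .$$
For each pair, choose words that form a basis of the matrix algebra at $T=0$. Their determinant is a nonzero entire function of $T$, so its zeros are discrete. The same is true of $\mathrm{Tr}A_0$, which equals $d$ at $T=0$. This proves (i) and (ii).

Finally, in the eigenbasis of $H$,
$$\mathrm{Tr}[Z_2\Lambda_Z(I)]=\sum_{a,b}e^{-i(E_a-E_b)T}\langle a|Z_1|b\rangle\langle b|Z_2|a\rangle .$$
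By Theorem 1(a,b), this is a nonzero entire function of $T$, which proves (iii). ∎

The next lemma is a standard consequence of Ref. [13]. We include its short proof.

**Lemma 3 (Mixing).** *Let $\Phi$ be a channel whose Kraus operators $A_i$ have no common nontrivial invariant subspace, and let $\mathrm{Tr}A_0\neq0$. Then $\Phi^r\to0$ on $\mathfrak{sl}_d$.*

*Proof.* Let $\chi$ be a fixed density matrix of $\Phi$. Its range is invariant under all $A_i$, so $\chi>0$. The dual of $\Phi$ on $\mathfrak{sl}_d$ is the adjoint channel $\Phi^*$ on $\{W:\mathrm{Tr}(\chi W)=0\}$. Its spectral radius is at most one.

Suppose $\Phi^*(W)=\lambda W$ with $|\lambda|=1$ and $W\neq0$ in this space. Expanding the squares gives
$$\sum_i\|(WA_i-\lambda A_iW)\chi^{1/2}\|_2^2=\mathrm{Tr}\,\chi\,[\Phi^*(W^\dagger W)-W^\dagger W]=0 .$$
Thus $WA_i=\lambda A_iW$ for all $i$. The kernel of $W$ is invariant, so $W$ is invertible. Taking the trace of $WA_0W^{-1}=\lambda A_0$ gives $\lambda=1$. By Schur's lemma $W$ is a scalar, which contradicts $\mathrm{Tr}(\chi W)=0$. The spectral radius is therefore less than one. ∎

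## Appendix C: Proofs for the Saturation Value and Theorem 3

**Proof of Theorem 3.** We first show that $C=\dim\Pi\mathcal L$. For phase encoding, $\Pi\mathcal L=\mathcal L$, and Eq. (5) gives the last three rows of Table I.

For amplitude encoding, $\Pi$ preserves the even and odd operators. For each first letter $I$, $X$ or $Z$, half of the $4^{N-1}$ Pauli strings are even. The even and odd parts of $\mathcal R$ therefore have dimensions
$$\dim\mathcal R_{\rm e}=\tfrac384^N-1,\qquad\dim\mathcal R_{\rm o}=\tfrac384^N .$$

Let $\mathcal L$ be generated by a nonempty set of the $Z_k$. It is even, so
$$\dim\Pi\mathcal L=\dim\mathcal R_{\rm e}-\dim(\mathcal R_{\rm e}\cap\mathcal L^\perp). \tag{C1}$$
Inspection of the Pauli strings gives
$$\mathrm{Tr}(PZ_k)=\mathrm{Tr}(H^2Z_k)=0,\qquad\mathrm{Tr}(HZ_k)=2^Nh. \tag{C2}$$
By Eqs. (A4) and (C2), the two independent conserved operators $P$ and $H^2-2^{-N}\mathrm{Tr}(H^2)\,I$ lie in $\mathcal R_{\rm e}\cap\mathcal L^\perp$, for every $J$. Together with Eq. (4), this proves the unconditional bound $\mathrm{IPC}_\eta\le C_Z$.

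For generic $J$, the space $\mathcal L$ contains all even Hermitian operators that are off-diagonal in the energy basis. Any $F\in\mathcal R_{\rm e}\cap\mathcal L^\perp$ thus commutes with $H$. By Theorem 1(c), $F$ is a traceless combination of $I$, $H$, $H^2$ and $P$. By Eq. (C2), its coefficient of $H$ vanishes. The intersection has dimension two, and Eq. (C1) gives $C_Z$.

The Krylov space of $X_k$ consists of all odd Hermitian operators, so its projection is $\mathcal R_{\rm o}$. Since the gaps are non-degenerate, the Krylov space of $X_k+Z_k$ is the direct sum of those of $X_k$ and $Z_k$. The two values of $C$ add, which completes Table I.

(a) Apply Lemma 4 below to $v(t)=\Pi O(t)$. It gives $\dim\Pi\mathcal F_V=\min\{V,C\}$, unless $T/V$ lies in a discrete set. Over all $V$, this excludes countably many $T$. Theorem 2 then yields Eq. (7).

(b) The lower bound follows from (a) by keeping one observable. The upper bound is Eq. (4).

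(c) Let $\Sigma>0$ be the covariance of $\rho_n$ on $\mathcal R$, and let $v_k(t)=\Pi O_k(t)$. The nonzero eigenvalues of $G/V$ are those of $\Sigma^{1/2}S_V\Sigma^{1/2}$, where
$$S_V=\frac1V\sum_{k,j}v_k(jT/V)\,v_k(jT/V)^{\mathsf T}\ \longrightarrow\ \frac1T\sum_k\int_0^Tv_k(t)\,v_k(t)^{\mathsf T}\,dt .$$
An analytic curve spans the same space on every interval, so the limit has rank $C$. Hence $C$ eigenvalues of $G$ grow linearly in $V$, and all others are zero. Equation (2) gives $\mathrm{IPC}_\eta\to C$. ∎

**Lemma 4 (Equidistant sampling).** *Let $v(t)$, $t\in\mathbb R$, be a real analytic curve whose values span a space of dimension $C$. For all $\tau>0$ outside a discrete set, the vectors $v(\tau),v(2\tau),\dots,v(C\tau)$ are linearly independent.*

*Proof.* The $C$ coordinate functions of $v$ are linearly independent. After Gaussian elimination on their Taylor series, they have the form $f_i(t)=t^{a_i}(1+O(t))$ with $a_1<\dots<a_C$. Then
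$$\det[f_i(j\tau)]_{i,j=1}^C=\tau^{\sum_ia_i}\big(\det[j^{a_i}]+O(\tau)\big).$$
By Descartes' rule of signs, a nonzero combination of $C$ monomials has at most $C-1$ positive roots. Hence $\det[j^{a_i}]\ne0$. The left-hand side is a nonzero analytic function of $\tau$, so its zeros are discrete. ∎

## Appendix D: Proofs for the Noise Bound and Theorem 4

**Proof of Theorem 4.** For any state $\rho$, the function $f_k(t)=\mathrm{Tr}[O_k(t)\rho]$ is entire and satisfies $|f_k(t+iy)|\le e^{\Omega|y|}$.

We use Bernstein's theorem [20, Theorem 8.2]. If a function is analytic and bounded by $b$ in the Bernstein ellipse of parameter $\varrho>1$, its Chebyshev truncation of degree $\ell$ has uniform error at most $2b\varrho^{-\ell}/(\varrho-1)$.

For the interval $[0,T]$ and $\varrho=2$, the ellipse has semi-minor axis $3T/8$. The error is therefore at most $2e^{3\Omega T/8}2^{-\ell}$. It is at most $\eta/\sqrt V$ for
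$$\ell=\Big\lceil\frac{3\,\Omega T}{8\ln2}+\log_2\frac{2\sqrt V}\eta\Big\rceil .$$

The samples of $K$ polynomials of degree at most $\ell$ form a fixed subspace of $\mathbb R^{KV}$, with dimension $r\le K(\ell+1)$. Every feature vector lies within distance $\sqrt K\,\eta$ of this subspace. Let $Q$ project onto its orthogonal complement. The eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $G$ then satisfy
$$\sum_{i>r}\lambda_i\le\mathrm{Tr}(QG)\le\mathbb E\|Qx\|^2\le K\eta^2 .$$
By Eq. (2),
$$\mathrm{IPC}_\eta\le\sum_i\frac{\lambda_i}{\lambda_i+\eta^2}\le r+K\le K(\ell+2).$$
Since $3/(8\ln2)<0.55$, Eq. (9) follows. ∎
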